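\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fc}{\mathfrak{c}}
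\newcommand{\HH}{\operatorname{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\sirr}{\operatorname{stab.irr}}
\newcommand{\uirr}{\operatorname{uni.irr}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Maps of minimal degree from the Fano surface]{Maps of minimal degree from the Fano surface of a cubic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be the Fano surface of lines of a very general cubic threefold $X$. We prove that every dominant rational map of
degree six from $S$ to a surface is obtained by intersecting lines with a hyperplane. In particular this classifies the
maps which compute the degree of irrationality. More generally, a rationally connected family of sextuples of lines
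which covers $S$ consists of sextuples through a point of $X$. For an arbitrary smooth cubic we prove the latter
statement for families of dimension at least three, and we show that the stable and unirational degrees of irrationality
of $S$ are six.
\end{abstract}

\maketitle

\section{Introduction}

Noether's theorem on smooth plane curves of degree $d\geq3$ has two halves: the gonality is $d-1$, and each pencil of
that degree is the projection from a point of the curve. In higher dimensions the role of gonality is played by the
\textit{degree of irrationality} $\irr(S)$, the least degree of a dominant rational map from $S$ to $\PP^{\dim S}$, and
one would again like to know both the number and the maps which realise it. Such classifications are available for very
general hypersurfaces of large degree \cite{bdelu} and for symmetric squares of certain curves of large genus
\cite{imz}; see \cite{cm} for a survey. The purpose of this paper is to obtain one for the Fano surface of a cubic
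threefold.

All varieties are complex. Let $X\subset\PP^4$ be a smooth cubic and $S$ its surface of lines. Six lines pass through a
general point of $X$, so a general hyperplane $H$ gives a map of degree six onto a rational surface,
$$\varphi_H:S\dashrightarrow X\cap H,\qquad \ell\mapsto\ell\cap H.$$
Gounelas and Kouvidakis \cite{gk} obtain $3\leq\irr(S)\leq6$ for every $X$, and $\irr(S)=6$ for general $X$, along with
the values four and five for the covering and connecting gonality. The construction of $\varphi_H$ is extended to cubics
of all dimensions in \cite{gk2}. Our main result says that there are no other maps of degree six, even if the target is
allowed to be any surface.

\begin{theorem}\label{thmmaps}
Let $X$ be a very general cubic threefold and $\varphi:S\dashrightarrow Z$ a dominant rational map to a surface. If
$\varphi$ is not birational then $\deg\varphi\geq6$. Equality holds if and only if $\varphi$ is the composition of
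$\varphi_H$, for some hyperplane $H$, with a birational map $X\cap H\dashrightarrow Z$.
\end{theorem}

We deduce this from a statement in which $S$ may be replaced by any variety dominating it.

\begin{definition}
Let $Z$ be a smooth irreducible projective variety with $\HH^0(\Omega^1_Z)=\HH^0(\Omega^2_Z)=0$, for instance a
rationally connected one. A \textit{covering correspondence of degree $d$} is an irreducible subvariety $\Gamma\subset
Z\times S$ which dominates $S$ and is generically finite of degree $d\geq1$ over $Z$. It is \textit{standard} if $d=6$
and its fibre over a general point of $Z$ consists of the six lines through a point of $X$.
\end{definition}

\begin{theorem}\label{thmcorr}
For a very general cubic threefold, every covering correspondence of degree at most six is standard.
\end{theorem}

Thus the closure of the image of $X\dashrightarrow\Sym^6S$ contains every rationally connected subvariety of $\Sym^6S$
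whose cycles cover $S$. The first part of the proof needs no generality assumption. To state what it gives, recall from
\cite{bdelu} that $\sirr(S)$ is the minimum of the numbers $\irr(S\times\PP^k)$, and that $\uirr(S)$ is the least degree
of irrationality of a variety dominating $S$.

\begin{theorem}\label{thmall}
Let $X$ be any smooth cubic threefold. Every covering correspondence has degree at least six. If one of degree six is
not standard, then the lines of its general fibre span $\PP^4$ and the image of $Z$ in $\Sym^6S$ is a surface. In
particular $$\uirr(S)=\sirr(S)=\irr(S)=6.$$
\end{theorem}

The last equality answers the part of a question in \cite[Section 1]{cm} which concerns $\irr(S)$. We have not been able
to decide whether Theorem \ref{thmcorr} holds for every smooth cubic, since our method of excluding the surfaces left
open by Theorem \ref{thmall} requires $X$ to move.

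Section \ref{secprelim} collects facts on lines and on traces of differential forms. In Section \ref{secconfig} we
determine the possible fibres of a covering correspondence of degree at most six. Section \ref{secdeform} derives further
trace relations by deforming $X$, and Section \ref{secquintic} shows that six skew lines cannot satisfy them. The
theorems are proved in Section \ref{secproofs}.

As in \cite{bastianelli} and \cite{gk}, the starting point is that the trace of a two-form vanishes, so that the
Pl\"ucker vectors of a fibre are linearly dependent. We use the traces of one-forms at the same time, in the spirit of
\cite{ap} and \cite{voisinab}. The difficulty in degree six is that any six rulings of an elliptic quintic scroll have
dependent Pl\"ucker vectors. To exclude them we adapt the variational method of Ein and Voisin \cite{ein},
\cite{voisin94}, \cite{voisin96}. It produces a rank two quotient of the tangent bundle of the Grassmannian along the
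elliptic curve, whose degree turns out to be too small. Much of the work lies in the degenerate forms of this picture.

\section{Preliminaries on lines and traces}\label{secprelim}

Write $\PP^4=\PP(V)$ and $X=\{F=0\}$. We use the same letter for a linear subspace of $\PP^4$ and for the corresponding
subspace of $V$. Let $F(u,v,w)$ be the polarisation of $F$ and $F_v$ the quadric $F(v,\cdot,\cdot)$. These quadrics have
no common zero. On $\GG=\mathrm{G}(2,V)$ we have the tautological bundles $\cL\subset V\otimes\cO$ and
$\cQ=(V\otimes\cO)/\cL$, with $\cO(1)=\det\cL^*$ and $T_\GG=\cL^*\otimes\cQ$.

\begin{fact}(\cite{cg}, \cite{ak})\label{factS}
The surface $S$ is irreducible and is cut out transversally in $\GG$ by the section $F$ of $\Sym^3\cL^*$, and
$K_S=\cO_S(1)$. There is a $V$-valued holomorphic one-form $\alpha$ on $S$ which maps each $T_\ell S$ isomorphically
onto $\ell$, and it induces isomorphisms $V^*\cong\HH^0(\Omega^1_S)$ and $\bigwedge^2V^*\cong\HH^0(K_S)$. The Albanese
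variety of $S$ is the intermediate Jacobian of $X$, and the sum in it of three lines forming a plane section is
independent of the plane. There are no rational curves in $S$. The normal bundle of a line in $X$ has degrees $(0,0)$ or
$(1,-1)$.
\end{fact}

\begin{fact}(\cite{cg}, \cite[Chapter 9]{dolgachev}, \cite[1.2]{beauville77})\label{factX}
Every surface in $X$ is cut out by a hypersurface, so $X$ contains no plane or quadric surface. Outside finitely many
\textit{Eckardt points}, each point of $X$ lies on six lines counted with multiplicity. A hyperplane section is either a
cone over a smooth cubic curve with vertex an Eckardt point, or a rational surface with at most rational double points
and finitely many lines. For any line $n\subset X$, the planes through $n$ with singular residual conic form a quintic
curve with at most nodes, and the nodes correspond to the conics of rank one.
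\end{fact}

\begin{lemma}\label{lemgeneral}
A general $X$ has no Eckardt point, no plane section which is a triple line, and only finitely many points $c$ for which
$F_c$ has rank at most three. None of its discriminant quintics has a rational component.
\end{lemma}
\begin{proof}
Having a given point as an Eckardt point imposes seven conditions on $F$. A given triple line in a given plane imposes
nine conditions and depends on eight parameters. A given point $c$ as in the statement imposes four conditions. This
proves the first sentence.

A line in a discriminant quintic would give a hyperplane section with infinitely many lines. Hence a quintic with a
rational component is either irreducible or the union of an irreducible conic and cubic, and in both cases it has three
non-collinear nodes. The residual conics in three independent planes through $n$ can be prescribed independently, so
requiring them to have rank one imposes nine conditions. The line $n\subset X$ and the three planes depend on only eight
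parameters.
\end{proof}

Fix a covering correspondence of degree $d$, a general point $z\in Z$, and a general two-dimensional subspace $T\subset
T_zZ$ with basis $\xi,\eta$. Let $\ell_1,\ldots,\ell_d$ be the lines of the fibre over $z$. They are distinct general
points of $S$, and monodromy permutes them transitively.

We say that a finite set of lines of $X$ is \textit{attached} to $z$ if it is the support of the value at $z$ of a
rational map $Z\dashrightarrow\Sym^eS$. Any finite set constructed canonically from $\{\ell_1,\ldots,\ell_d\}$ is of
this kind. A member $n$ of an attached set is locally a holomorphic function of $z$, and pulling back $\alpha$ gives a
linear map $\alpha_n:T\to n$. It vanishes only if $n$ is constant. Traces of holomorphic forms are holomorphic
\cite{mumford}, so for every attached set
\begin{equation}\label{eqtrace}
\sum_n\alpha_n=0,\qquad \sum_n\alpha_n(\xi)\wedge\alpha_n(\eta)=0 .
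\end{equation}
The maps $\alpha_i=\alpha_{\ell_i}$ are isomorphisms onto $\ell_i$. Thus $p_i=\alpha_i(\xi)\wedge\alpha_i(\eta)$ is a
Pl\"ucker vector of $\ell_i$, and $\sum p_i=0$.

\begin{lemma}\label{lemisotropic}
If linear maps $\beta_1,\ldots,\beta_e$ from $T$ to a vector space satisfy the two identities \eqref{eqtrace}, then
their images span a space $E$ of dimension at most $e-1$.
\end{lemma}
\begin{proof}
The standard quadratic form is non-degenerate on $W=\{w\in\bC^e:\sum w_j=0\}$, so $W\otimes T^*$ is a symplectic space
of dimension $2(e-1)$. The identities say that $\lambda\mapsto(\lambda\circ\beta_j)_j$ embeds $E^*$ in it as an isotropic
subspace.
\end{proof}

\begin{lemma}\label{lemattached}
Consider an attached set of $e$ lines.
\begin{enumerate}
\item If $e=1$ then the line is constant. A constant line meets none of the $\ell_i$.
\item If $e\leq4$ then every $\alpha_n$ has rank at most one. In particular $d\geq5$.
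\item If $e=2$ and $X$ is general then both lines are constant.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part follows from \eqref{eqtrace}, since the lines meeting a fixed line form a curve in $S$. For the second,
take a monodromy orbit on which the rank is two. It has at least two members, so it spans a vector space of dimension at
least three. By Lemma \ref{lemisotropic} it consists of four coplanar lines, which is impossible. For the third, if
$\alpha_{n}=-\alpha_{n'}\neq0$ then $n$ and $n'$ meet. The residual line of their plane is constant by (1), so the plane
moves in a fixed discriminant quintic. A curve dominated by $Z$ is rational, contradicting Lemma \ref{lemgeneral}.
\end{proof}

Two maps of rank one with different kernels and different images have a sum of rank two. This gives the following
alternative, which we will combine with part (2).

\begin{lemma}\label{lemthree}
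Three maps $T\to V$ of rank at most one with sum zero either vanish on a common non-zero vector or take values in a
common one-dimensional subspace. \qed
\end{lemma}

\section{Configurations of at most six lines}\label{secconfig}

In this section $X$ is any smooth cubic threefold and $d\in\{5,6\}$. The incidence graph of the $\ell_i$ is regular. For
$d=5$ it is therefore empty, a pentagon or complete. For $d=6$ it is empty, three disjoint edges, a hexagon, two disjoint
triangles, a prism, $K_{3,3}$, an octahedron or complete.

\begin{proposition}\label{prophyperplane}
If the $\ell_i$ do not span $\PP^4$ then the correspondence is standard.
\end{proposition}
\begin{proof}
The lines span a hyperplane $H=\{h=0\}$. As $\ell_1$ contains no Eckardt point, $\Sigma=X\cap H$ has at most rational
double points and finitely many lines. Hence $\ell_1$ is locally a function of $H$, and the derivative $\dot h:T\to H^*$
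is injective. If an attached line $n\subset H$ moves in the direction $\xi$ with normal field $\nu$, then
\begin{equation}\label{eqhdot}
h\circ\nu=-\dot h(\xi)|_n .
\end{equation}

Suppose that some $\ell_i$ contains a singular point $y$ of $\Sigma$. Then $H$ is tangent to $X$ at $y$, so
\eqref{eqhdot} shows that $y$ lies on the line in $H$ annihilated by $\dot h(T)$. If $\bigcup\ell_i$ contained two
singular points, this line would join them, hence lie in $X$ and be attached, contradicting Lemma \ref{lemattached}(1).
So $y$ is unique, and by transitivity all the $\ell_i$ contain it. If $d=5$, the residual sixth line through $y$ gives the
same contradiction. The correspondence is therefore standard.

It remains to exclude that the $\ell_i$ lie in the smooth locus of $\Sigma$. Two incident lines in the smooth locus are
completed to a plane section by a third line, distinct from them and also in the smooth locus. Any other line in the
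smooth locus meets exactly one of the three. This rules out the complete graphs, the octahedron and two disjoint
triangles. We go through the other graphs.

\textit{Five skew lines.} Since $X$ contains no quadric surface, $\ell_1,\ldots,\ell_4$ have either one transversal or
two skew ones. These lie in $X$, and they meet $\ell_5$ because $\sum p_i=0$. They form an attached set, and
\eqref{eqtrace} shows that they are constant, which is impossible.

\textit{Six skew lines.} The minimal resolution of $\Sigma$ has Picard number seven, so it has no $(-2)$-curve disjoint
from six disjoint $(-1)$-curves. Thus $\Sigma$ is smooth and the lines are half of a double-six. A line of the other half
meets exactly five of them, contradicting $\sum p_i=0$.

\textit{The pentagon and $K_{3,3}$.} The element $p_i\wedge p_j\in\bigwedge^4H$ is non-zero exactly when $\ell_i$ and
$\ell_j$ are skew. The skew pairs form disjoint cycles of odd length, and $\sum_jp_i\wedge p_j=0$ says that these elements
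alternate in sign along each cycle. This is absurd.

\textit{Three disjoint edges.} The third line of one incident pair meets the other four lines, so it is the third line of
every pair. This contradicts Lemma \ref{lemattached}(1).

\textit{The hexagon.} Opposite edges have the same third line, and the three lines so obtained are pairwise skew. By
Lemmas \ref{lemattached}(2) and \ref{lemthree} they are all stationary in some direction $\xi\neq0$. By \eqref{eqhdot} we
get $\dot h(\xi)=0$, a contradiction.

\textit{The prism.} Let $\ell_1,\ell_2,\ell_3$ and $\ell_4,\ell_5,\ell_6$ be the sections by planes $\Pi$ and $\Pi'$,
with $\ell_j$ meeting $\ell_{j+3}$, and let $n_j$ be the third line of this pair. Fact \ref{factS} gives
$\alpha_1+\alpha_2+\alpha_3=0$ and $\alpha_j+\alpha_{j+3}=-\alpha_{n_j}$. Apply Lemma \ref{lemthree} to the
$\alpha_{n_j}$. If they take values in $\langle y\rangle$, then $\alpha_{j+3}\equiv-\alpha_j$ modulo $y$, so
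$\alpha_1,\alpha_2,\alpha_3$ satisfy \eqref{eqtrace} in $V/\langle y\rangle$. Lemma \ref{lemisotropic} then makes all six
lines coplanar. We may therefore assume that $u_j=\alpha_j(\xi)=-\alpha_{j+3}(\xi)$ for $j\leq3$. These vectors lie in
$\Pi\cap\Pi'$, and they span it since the six lines are not concurrent. Their only relation is thus $\sum u_j=0$. Let $x$
be the equation of $\Pi\cap\Pi'$ in $\Pi$. As $p_1+p_2+p_3\in\bigwedge^2(\Pi\cap\Pi')$, we have $\sum
x(\alpha_j(\eta))u_j=0$. The three coefficients are equal and have sum zero. Hence they vanish, and
$\ell_1=\ell_2=\ell_3$, a contradiction.
\end{proof}

\begin{remark}
Five lines spanning $\PP^4$ are excluded by Lemma \ref{lemisotropic}, and we make no use of the classification of
quintuples in \cite[Section 5]{gk}. The one-forms matter here: Segre's five associated lines, cut out on $\GG$ by a
general $\PP^3$, satisfy the Cayley--Bacharach condition and have no common transversal.
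\end{remark}

\begin{proposition}\label{propspan}
Suppose that the $\ell_i$ span $\PP^4$. Then $d=6$, the space $N=\langle p_1,\ldots,p_6\rangle$ has dimension five, and
one of the following holds.
\begin{enumerate}
\item The lines form three mutually disjoint incident pairs. There is a decomposition $V=V_+\oplus V_-$ into subspaces of
dimensions two and three such that
$$\ell_j=\langle u_j,a_j+g_j\rangle,\qquad \ell_{j+3}=\langle u_j,a_j-g_j\rangle\qquad(j=1,2,3),$$
where the $a_j\in V_+$ are pairwise independent and the $\langle u_j,g_j\rangle$ are distinct lines of the plane $V_-$
through a point $c$. The residual lines $n_j$ of the planes $\langle\ell_j,\ell_{j+3}\rangle$ satisfy
$\alpha_{n_j}=\theta\otimes a_j$ for one non-zero $\theta\in T^*$.
\item The lines are pairwise skew and no line meets all of them. The scheme $Y=\PP(N)\cap\GG$ is a reduced curve with
$\omega_Y\cong\cO_Y$, smooth at the points $\ell_i$, and it is
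\begin{enumerate}
\item the union of a line and two smooth conics, each conic containing three of the $\ell_i$, or
\item the union of a line and a rational normal quartic containing all the $\ell_i$, or
\item an integral quintic.
\end{enumerate}
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma \ref{lemisotropic} gives $d=6$. If the graph is complete, an octahedron or $K_{3,3}$, then the lines lie in a
hyperplane.

Suppose that the graph is a prism or two triangles. If the two triples of incident lines are coplanar, their planes meet
in a single point. Each triple then satisfies \eqref{eqtrace} by itself, contradicting Lemma \ref{lemisotropic}. Otherwise
the triples pass through points $y\neq y'$ and span the tangent hyperplanes there. The non-zero vector
$p_1+p_2+p_3=-p_4-p_5-p_6$ represents a line through $y$ and $y'$ which is tangent to $X$ at both. This line lies in $X$,
contradicting Lemma \ref{lemattached}(1).

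For a hexagon with vertices $y_i$, the relation reads $\sum c_i\,y_i\wedge y_{i+1}=0$ with all $c_i\neq0$. The surjection
$\bC^6\to V$, $e_i\mapsto y_i$, has one-dimensional kernel, so $\sum c_i\,e_i\wedge e_{i+1}$ is decomposable. But its
square involves $2c_1c_3\,e_1\wedge e_2\wedge e_3\wedge e_4$.

Now suppose that the only incidences are between $\ell_j$ and $\ell_{j+3}$. The maps
$\alpha_{n_j}=-\alpha_j-\alpha_{j+3}$ have rank exactly one by Lemma \ref{lemattached}. If they had a common image
$\langle y\rangle$, then $y$ would lie on none of the $\ell_i$ by transitivity. The images of $p_1,p_2,p_3$ in
$\bigwedge^2(V/\langle y\rangle)$ would be non-zero with sum zero, and the six lines would lie in a hyperplane. By Lemma
\ref{lemthree} we can therefore choose $\xi,\eta$ and write
$$\alpha_j(\xi)=-\alpha_{j+3}(\xi)=u_j,\qquad\alpha_j(\eta)=a_j+g_j,\qquad\alpha_{j+3}(\eta)=a_j-g_j .$$
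Then \eqref{eqtrace} becomes $\sum a_j=0$ and $\sum u_j\wedge g_j=0$. Since the lines span $V$, this gives the description
in (1). The $u_j\wedge g_j$ span a two-dimensional subspace of $\bigwedge^2V_-$. The $u_j\wedge a_j$ are independent,
because the points $u_j$ are distinct. Hence $\dim N=5$.

From now on the lines are pairwise skew. Some three of them span $\PP^4$ and so have a unique transversal. A line meeting
all six would thus be unique and lie in $X$, which Lemma \ref{lemattached}(1) forbids. Since $\sum p_i=0$, no line meets
five of them either. We will use repeatedly that the lines parametrised by a map $\PP^1\to\GG$ of degree at most three all
meet a fixed line, because the pullback of $\cL$ has a summand of degree at least $-1$.

\textit{The dimension of $N$.} Any four of the $p_i$ are independent, for four skew lines with dependent Pl\"ucker vectors
lie in one ruling of a quadric surface, which would be contained in $X$. So in a second relation $\sum c_ip_i=0$ the $c_i$
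would be distinct. Put $p(t)=\sum p_i/(t-c_i)$, which is $O(t^{-3})$ at infinity. Then $p(t)\wedge p(t)$ has simple poles
and is $O(t^{-6})$, so it equals $h/\prod(t-c_i)$ for some $h\in\bigwedge^4V\cong V^*$. The residue at $c_i$ is divisible
by $p_i$, so $h$ vanishes on every $\ell_i$ and is zero. Thus $p(t)$ is a curve of degree at most three in $\GG$ through
the six points, a contradiction.

\textit{The dimension of $Y$.} No hyperplane $H$ contains four of the lines, since $p_5+p_6\in\bigwedge^2H$ would force
$\ell_5,\ell_6\subset H$. Call a triple \textit{flat} if it lies in a hyperplane, and a quadruple \textit{free} if it
contains no flat triple. Two flat triples share at most one line. Hence each line lies in at most two flat triples, and
there are at most four of these.

We claim that some free quadruple has no transversal. Otherwise two free quadruples cannot share three lines, so the
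complements of the free quadruples are disjoint pairs. As there are $15=3+4\cdot3$ quadruples, there are exactly three
free quadruples and four flat triples, and each flat triple contains one line from each pair. The hyperplane of a flat
triple then contains the transversals of all three free quadruples. These are distinct, so they span at least a plane.
Each $\ell_i$ lies in two such hyperplanes and hence in this plane, which is absurd.

Let $\ell_1,\ldots,\ell_4$ be a free quadruple without transversal. The plane spanned by any three of $p_1,\ldots,p_4$
meets $\GG$ in three reduced points. An irreducible curve in $\PP\langle p_1,\ldots,p_4\rangle\cap\GG$ would therefore be
a twisted cubic through all four points, and this would give a transversal. So $Y$ has a finite hyperplane section. It is
a complete intersection curve of degree five in $\GG$, and $\omega_Y\cong\cO_Y$ by adjunction.

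\textit{The components of $Y$.} The six points are in linear general position in $\PP(N)$. A component of degree one, two
or three therefore contains at most one, three or four of them respectively. The monodromy conjugates of a component
through $\ell_1$ contain all six points and have total degree at most five. So they are two conics, one quartic or one
quintic. In the first two cases the residual line is monodromy invariant, so it contains no $\ell_i$. In the last case the
same applies to the singular point, of which there is at most one. Finally $Y$ is generically reduced and
Cohen--Macaulay, hence reduced.
\end{proof}

\section{Deforming the cubic threefold}\label{secdeform}

Covering correspondences form countably many algebraic families. If Theorem \ref{thmcorr} fails, there is therefore a
smooth projective family $\cZ\to B$ carrying non-standard covering correspondences of degree six, where $B$ is \'etale
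over the $35$-dimensional space of smooth cubic forms. In this section and the next we fix such a family and take
$(F,z)$ to be a general point of $\cZ$. All attached sets we use are constructed uniformly over $B$.

\subsection{Further trace relations}
For $A\in\Hom(\ell,V)$ let $dF(A)$ be the binary cubic $v\mapsto3F(v,v,Av)$. Since the $F_v$ have no common zero, we
obtain an exact sequence of vector bundles on $\GG$,
$$0\longrightarrow\cK\longrightarrow V\otimes\cL^*(1)\xrightarrow{\ dF\ }\Sym^3\cL^*(1)\longrightarrow0 .$$
At a point $n\in S$ the fibre of $\cK$ maps onto $T_nS\otimes K_S=\Omega^1_{S,n}$, with kernel $\End(n)(1)$. If $n$
belongs to an attached set, pulling back covectors gives a map $\rho_n:\cK|_n\to T^*$.

Recall that $\HH^0(\Sym^3\cL^*(1))$ is the quotient of $\Sym^3V^*\otimes\bigwedge^2V^*$ by the multiples of the relations
\begin{equation}\label{eqkoszul}
h\,(a\wedge b)+a\,(b\wedge h)+b\,(h\wedge a)=0\qquad(h,a,b\in V^*).
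\end{equation}

\begin{proposition}\label{proptrace}
Let $U\subset\bigwedge^2V^*$ be the space of Pl\"ucker forms vanishing on an attached set of lines. If
$\sigma\in\HH^0(\GG,V\otimes\cL^*(1))$ satisfies $dF(\sigma)\in\Sym^3V^*\cdot U$, then $\sum_n\rho_n(\sigma(n))=0$.
\end{proposition}
\begin{proof}
Let $\cS\subset B\times\GG$ be the universal Fano surface, which has dimension $37$. Its tangent vectors at $(F,\ell)$
are the pairs $(G,A)\in\Sym^3V^*\oplus T_\ell\GG$ with $G|_\ell+dF(A)=0$. Write $dF(\sigma)=-\sum G_k\omega_k$ with
$\omega_k\in U$. Then $(\sum G_k\otimes\omega_k,\sigma)$ defines a section $s$ of
$T_\cS|_S\otimes K_S\cong\Omega^{36}_\cS|_S$. As $F$ is general, $s$ extends to a holomorphic form on $\cS$ after
shrinking $B$.

Pull this form back to the incidence variety of the attached set and take the trace to $\cZ$. A $36$-form on $\cS$ has at
least $34$ factors from $B$, and so does its trace. On $Z$ the trace is thus a section of an extension of
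$\Omega^{34}_B\otimes\Omega^2_Z$ by $\Omega^{35}_B\otimes\Omega^1_Z$, and it vanishes. At each line $n$ of the set the
$\omega_k$ are zero, so $s(n)$ is the image of $\sigma(n)$ in $\Omega^{35}_B\otimes\Omega^1_{S,n}$. Evaluating the trace
at $z$ gives the assertion.
\end{proof}

\begin{lemma}\label{lemlift}
Let $Y$ be the curve of Proposition \ref{propspan}(2), or the conic in $\GG$ through an attached set of three skew lines
which lie in a hyperplane. Then every $\sigma\in\HH^0(Y,\cK)$ satisfies $\sum_n\rho_n(\sigma(n))=0$, where the sum runs
over the six, respectively three, lines.
\end{lemma}
\begin{proof}
By Proposition \ref{proptrace} it suffices to show two things: sections of $\cL^*(1)$ on $Y$ extend to $\GG$, and sections
of $\Sym^3\cL^*(1)$ vanishing on $Y$ lie in $\Sym^3V^*\cdot U$. For the quintic, the Koszul complex of $U$ reduces these
to
$$\HH^j(\cL^*(1-j))=0\quad(1\leq j\leq5),\qquad\HH^{j-1}(\Sym^3\cL^*(1-j))=0\quad(2\leq j\leq5).$$
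Both follow from Bott's theorem. Indeed $\Sym^k\cL^*(-i)$ is acyclic on $\mathrm{G}(2,r)$ for $1\leq i\leq r-2$, and on
$\GG$ the bundle $\cL^*(-4)$ is acyclic while $\Sym^3\cL^*(-4)$ has only $\HH^3$.

For the conic the first statement is clear. The conic is cut out by three hyperplanes in $\mathrm{G}(2,H)$, where
$H=\{h=0\}$, and the same argument gives the second statement on $\mathrm{G}(2,H)$. By \eqref{eqkoszul}, the sections
vanishing on $\mathrm{G}(2,H)$ are generated by $h\wedge V^*\subset U$.
\end{proof}

On either curve let $\cK'\subset\cK|_Y$ be the kernel of the map to $\bigoplus_n\Omega^1_{S,n}$.

\begin{proposition}\label{propphi}
In case (2) of Proposition \ref{propspan} there is a map $\Phi:\cK'\to\cO_Y^{\oplus2}$ which is generically surjective on
each component containing one of the $\ell_i$.
\end{proposition}
\begin{proof}
Put $D=\sum\ell_i$. By Lemma \ref{lemlift}, the map $\sum\rho_{\ell_i}:\cK|_D\to T^*$ factors through
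$\HH^1(Y,\cK(-D))$. Serre duality gives a map $\cK|_Y\to\omega_Y(D)\otimes T^*$ with residues $\rho_{\ell_i}$. It is
surjective at each $\ell_i$, and it sends $\cK'$ into $\omega_Y\otimes T^*\cong\cO_Y^{\oplus2}$.
\end{proof}

We write $\Phi_\xi:\cK'\to\cO_Y$ for the component of $\Phi$ given by $\xi\in T$.

\subsection{The bundle $\cK'$ on an integral curve}\label{subseclocal}
Let $E$ be an integral curve with a map of degree $e$ to $\GG$ whose image is not contained in $S$. Let $D$ be a reduced
divisor of smooth points mapping to $S$, and define $\cK'$ on $E$ as above. \textit{We write $\cA[k]$ for the twist of a
sheaf $\cA$ by some line bundle of degree $k$}; round brackets remain reserved for Pl\"ucker twists and divisors.

The restriction of $F$ to the lines is a non-zero section $f$ of $\Sym^3\cL^*(-D)$. Letting endomorphisms act on $f$ gives
a map $m:\End(\cL)\to\Sym^3\cL^*(-D)$, whose determinant is the discriminant of $f$ up to a constant. Locally, after
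splitting $V\to\cQ$ and trivialising the twists, $\cK'$ is the kernel of the surjection
\begin{equation}\label{eqlocal}
(m,dF):\End(\cL)\oplus T_\GG\longrightarrow\Sym^3\cL^* .
\end{equation}
Globally we get an exact sequence
\begin{equation}\label{eqK}
0\longrightarrow(\ker m)(1)\longrightarrow\cK'\longrightarrow\cT_0[e-\deg D]\longrightarrow0,
\end{equation}
where $\cT_0\subset T_\GG|_E$ consists of the local sections $A$ with $dF(A)\in\operatorname{im}m$. Let $\cT$ be the
saturation of $\cT_0$. Then $\cT/\cT_0$ embeds in the torsion of $\operatorname{coker}m$. If $f$ has generically simple
roots, then $\ker m=0$ and $\cT=T_\GG|_E$.

Suppose instead that $f$ has a multiple root, given by a subbundle $y\subset\cL$ of degree $-a$. The form $F(y,y,\cdot)$
defines a surjection $\cQ\to y^{-2}$, whose kernel $\cB$ has rank two and degree $e-2a$. Generically the image of $m$
consists of the cubics vanishing at $y$ if the root is double, and of those vanishing twice at $y$ if it is triple.
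Evaluation at $y$ therefore gives exact sequences
\begin{align}
0\to\cQ[e-a]\to\cT\to\cB[a]\to0&\qquad\text{(double root)},\label{eqdouble}\\
0\to\cB[e-a]\to\cT\to\cB[a]\to0&\qquad\text{(triple root)}.\label{eqtriple}
\end{align}
Note that $\cB[a]$ has degree $e$.

Write $f=l^2l'$, where $l$ is an equation of $y$. For a triple root, $\ker m=\Hom(\cL,y)$. For a double root put
$\varepsilon=l'(y)$. Then $\ker m$ has rank one and contains
\begin{equation}\label{eqkappa}
\kappa=3\,y\otimes l'-\varepsilon\cdot\mathrm{id},\qquad\operatorname{tr}\kappa=\varepsilon .
\end{equation}
In this case $\cT/\cT_0$ is supported at the zeros of $\varepsilon$. At a simple zero where $l'\neq0$ we can write
$f=x^2(x+\varepsilon w)$ in a frame $x,w$ of $\cL^*$. The torsion of $\operatorname{coker}m$ is then generated by $xw^2$
and killed by $\varepsilon^2$, so $\cT/\cT_0$ has length at most two there. Where $\varepsilon$ divides $l'$, the map
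$m/\varepsilon$ has constant rank, so $\varepsilon\cT\subset\cT_0$.

Finally, if $E=\PP^1$ and $y$ embeds $E$ as a line or a conic $C\subset X$, then the derivative of $y$ is a map
$$\tau:\cO[2-a]\to\cB ,$$
which vanishes exactly where $\cL$ is the tangent line of $C$.

\begin{lemma}\label{lemskewtriple}
An attached set of three pairwise skew lines $n_1,n_2,n_3$ is constant.
\end{lemma}
\begin{proof}
Suppose first that the lines lie in a hyperplane, and let $E$ be the conic through them. Then $\cL=\cO[-1]^{\oplus2}$ and
$f$ is a constant binary cubic, so $\ker m$ is a trivial bundle and $\cT_0=\cT$. If $f$ has a multiple root, then $a=1$
and $\tau$ vanishes nowhere, so $\cB$ is an extension of $\cO[-1]$ by $\cO[1]$. In all cases
\eqref{eqK}--\eqref{eqtriple} show that $\cK'$ is filtered by line bundles of degree at least $-1$. Hence
$\HH^1(\cK')=0$, and $\HH^0(E,\cK)$ maps onto $\bigoplus\Omega^1_{S,n_j}$. By Lemma \ref{lemlift} each $\rho_{n_j}$ is
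zero.

Suppose next that the lines span $\PP^4$. Choose a Pl\"ucker form $\omega$ vanishing at $n_2$ and $n_3$ but not at $n_1$;
it is unique up to scalars and $U$. Let $a$ be the equation of $\langle n_2,n_3\rangle$ and $h$ a general linear form
vanishing on $n_1$. Choose $b\in V^*$ equal to $h$ on $n_2$ and to zero on $n_3$. Then $b\wedge h$ and $h\wedge a$ lie in
$U$. The point $n_1\cap\{a=0\}$ is a sum $y_2+y_3$ with $0\neq y_j\in n_j$, and $b$ takes the value $h(y_2)\neq0$ on it.
So $a\wedge b$ is a possible choice of $\omega$, and \eqref{eqkoszul} gives $h\omega\in V^*\cdot U$. By linearity this
holds for all $h$ vanishing on $n_1$.

Any vector in $T_{n_1}S$ is induced by some $A\in\End(V)$ for which $dF(A)$ vanishes on $n_1$. Proposition
\ref{proptrace} thus applies to $\sigma=A\otimes\omega$, and gives $\rho_{n_1}=0$. The same holds for $n_2$ and $n_3$.
\end{proof}

\section{Quintic curves in the Grassmannian}\label{secquintic}

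We keep the setting of Section \ref{secdeform} and show that the map $\Phi$ cannot exist on any of the curves of
Proposition \ref{propspan}(2). A component of $Y$ through $\ell_1$ is not contained in $S$, because a surface of general
type is not covered by curves of genus at most one. So Section \ref{subseclocal} applies to it, with $D$ the sum of the
$\ell_i$ on it. In every case below $(\ker m)(1)$ is generically generated by an iterated extension of line bundles of
positive degree, as one sees from \eqref{eqkappa} or from $\ker m=\Hom(\cL,y)$. Hence $\Phi$ kills it and induces a
generically surjective map
\begin{equation}\label{eqphi}
\Phi:\cT_0\longrightarrow\cO[\deg D-e]^{\oplus2}.
\end{equation}

\begin{proposition}\label{propconics}
Case (2a) does not occur.
\end{proposition}
\begin{proof}
Let the conics $Y_1$ and $Y_2$ contain $\ell_1,\ell_2,\ell_3$ and $\ell_4,\ell_5,\ell_6$. They are rulings of quadrics in
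distinct hyperplanes $H_1,H_2$. The vector $p_1+p_2+p_3$ lies in $\bigwedge^2(H_1\cap H_2)$, so it defines a point
$\ell_0\in Y_1\cap Y_2$. On each conic $f$ is a constant binary cubic, with the same multiplicities of roots as
$F|_{\ell_0}$.

A multiple root would trace out a line of $X$ on each quadric. These lines would form an attached set meeting the
$\ell_i$, contradicting Lemma \ref{lemattached}. So the roots are simple, and on $Y_k$ we have
$\cK'=T_\GG[-1]=\cO[1]^{\oplus4}\oplus\cO^{\oplus2}$. The kernel of $\Phi$ in each fibre is the positive part
$\Hom(\cL,H_k/\cL)$. Comparing at $\ell_0$ gives $H_1=H_2$, a contradiction.
\end{proof}

In the remaining cases one component $E$ contains all six points. Its lines lie in no hyperplane and have no common
transversal. If $E$ is rational, then on its normalisation $\cQ$ is ample and the summands of $\cL$ have degree at most
$-2$. If moreover $a=2$, then $y$ traces out a smooth conic $C$ in a plane $\Pi_C$. The map $\cL/y\to V/\Pi_C$ is given by
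two independent forms of degree $e-2$, and it vanishes on the zero scheme of $\tau$. Hence
\begin{equation}\label{eqtau}
\deg\{\tau=0\}\leq\deg\{\cL\subset\Pi_C\}\leq e-3 .
\end{equation}

\begin{proposition}\label{propquartic}
Case (2b) does not occur.
\end{proposition}
\begin{proof}
Write $Y=E\cup Y_0$, where $Y_0$ is a pencil of lines in a plane $\Pi$. As $\omega_Y$ is trivial, $E\cap Y_0$ has length
two. On $E$ we have $\cL=\cO[-2]^{\oplus2}$, so $f$ is constant and $\cT_0=\cT$. If $f$ has simple roots then
$\cT[-2]=\cQ^{\oplus2}$ is ample and $\Phi=0$ on $E$. Hence $f$ has a multiple root $y$, with $a=2$.

We claim that $\Phi_\xi|_{Y_0}\neq0$ for every $\xi\neq0$. If the root is double, $\Phi$ kills the subbundle in
\eqref{eqdouble} and induces an isomorphism from the degree zero bundle $\cB$ to $\cO^{\oplus2}$. So $\Phi$ is surjective
at a point $\ell_0\in E\cap Y_0$, with kernel
\begin{equation}\label{eqkernel}
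\{A\in\cK|_{\ell_0}:A(y)\in\ell_0\}.
\end{equation}
If the root is triple, then \eqref{eqtriple} and \eqref{eqtau} show that $\cT[-2]$ is filtered by line bundles of degree
at least $-1$. It has no non-zero map to $\cO[-2]$, so $\Phi_\xi$ cannot vanish on $E\cap Y_0$. This proves the claim.

On $Y_0$ we have the presentations
\begin{gather*}
0\to V\otimes\cO\to V\otimes\Pi^*\otimes\cO(1)\to V\otimes\cL^*(1)\to0,\\
0\to\Sym^2\Pi^*\otimes\cO\to\Sym^3\Pi^*\otimes\cO(1)\to\Sym^3\cL^*(1)\to0 ,
\end{gather*}
and $dF$ maps the first to the second. Let $J$ be the quotient of $\Sym^2\Pi^*$ by the conics $F_v|_\Pi$. The snake lemma
gives an exact sequence
$$\cO(1)^{\oplus r}\to\cK\xrightarrow{\ \delta\ }J\otimes\cO\to\cO(1)^{\oplus r'}\to0,$$
so every map $\cK|_{Y_0}\to\cO$ factors through $\delta$. By the claim, $\Phi|_{Y_0}$ is given by a two-dimensional
subspace $P\subset J^*\subset\Sym^2\Pi$.

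Suppose that the root is double. Since $\dim J\geq2$, there is $w\neq0$ with $F_w|_\Pi=0$. Then $\delta$ kills
$w\otimes\ell_0^*$, and \eqref{eqkernel} gives $w\in\ell_0$. This makes $w$ a triple root of $F|_{\ell_0}$, a
contradiction.

Suppose that the root is triple, and work over the length two scheme $E\cap Y_0$. The conic $F_y|_\Pi$ contains the line
$\cL$, so it is the product of the equation of $\cL$ with a linear form $\mu$. For $\lambda\in\Pi^*$, the element
$y\otimes\lambda$ of $\ker m$ is killed by $\Phi$, and $\delta(y\otimes\lambda)$ is $\lambda\mu$ up to a constant. So $\mu$
lies in the kernel of every element of $P$. If this common kernel contained a non-zero form, $P$ would be a pencil in the
symmetric square of a two-dimensional space and would contain a square $v^2$. Then $v$ would be a singular point of $X$.
Hence $\mu=0$, that is, $F_y|_\Pi=0$ along $E\cap Y_0$. Since $y$ is an embedding, its values on this scheme span a line
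in $\Pi$. Therefore $X\cap\Pi$ is a triple line, contradicting Lemma \ref{lemgeneral}.
\end{proof}

\begin{proposition}\label{propintegral}
Case (2c) does not occur.
\end{proposition}
\begin{proof}
Here $\chi(\cO_Y)=0$, and both $\cL^*$ and $\cQ$ have degree five. We record three bounds.
\begin{enumerate}
\item[(i)] A torsion-free quotient of $\cQ$ of rank $r>0$ has $\chi\geq r+1$.
\item[(ii)] We have $\HH^0(\cQ)=V$, and a rank one subsheaf of $\cQ$ has $\chi\leq h^0\leq1$.
\item[(iii)] A torsion-free rank one quotient of $\cL^*$ has $\chi\geq3$.
\end{enumerate}
Indeed, the lines span $\PP^4$, so a quotient of $\cQ$ has no non-zero map to $\cO_Y=\omega_Y$ and hence has $h^1=0$. It is
also globally generated and non-trivial, which gives (i). In particular $h^0(\cQ)=5$. The rest follows because no line
meets all the lines of $Y$.

We extend \eqref{eqphi} to a map from $\cT$ to rational sections of $\cO[1]^{\oplus2}$ and call its image $\cI$. If
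$\cT/\cT_0$ has length $k$, then $\chi(\cI)\leq2+k$, and rank one subsheaves of $\cI$ have $\chi\leq1+k$.

\medskip
\textit{Step 1: simple roots.} The discriminant $\Delta=\det m$ is a section of a line bundle of degree six, so
$\chi(\cI)\leq8$. Extending $\Phi_\xi$ locally to the source of \eqref{eqlocal}, we can write on $T_\GG$
$$\Delta\Phi_\xi=\Delta\phi_1-\phi_0\circ\operatorname{adj}(m)\circ dF$$
with $\phi_0,\phi_1$ regular. If a binary cubic $f$ has exactly a double root $y$, then $\operatorname{adj}(m)$ factors
through evaluation at $y$. The displayed functional is then a multiple of $A\mapsto F(y,y,Ay)$, which is a tensor of rank
at most one in $\cL\otimes\cQ^*$. The discriminant is an irreducible polynomial, so the $2\times2$ minors of
$\Delta\Phi_\xi$ are divisible by $\Delta$, identically in all the coefficients involved. After division they define a
section of
$$\textstyle(\bigwedge^2\cQ^*\otimes\det\cL)[2+6]=\cQ[-2],$$
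which vanishes by (ii).

Thus all the $\Phi_\xi$ have generic rank at most one, and so they share one of their two tensor factors. If it is the
factor in $\cQ^*$, then $\cI\cong\cL^*\otimes\cA$ for a torsion-free rank one quotient $\cA$ of $\cQ$, and
$\chi(\cI)=5+2\chi(\cA)\geq9$. Otherwise $\cI$ is the quotient of $\cA\otimes\cQ$ by a rank one subsheaf, where $\cA$ is a
torsion-free rank one quotient of $\cL^*$. As $Y$ has at worst one node or cusp, $\cA$ embeds in a line bundle with
colength at most one. By (ii) the subsheaf has $\chi\leq\chi(\cA)+2$, and so $\chi(\cI)\geq3+2\chi(\cA)\geq9$ by (iii).
Both possibilities are contradictory.

\medskip
\textit{Step 2: a multiple root which is a subbundle on $Y$.} In $f=l^2l'$, the factors are maps $\cO[5-a]\to\cL^*$ and
$\cO[2a-4]\to\cL^*$. By (iii) we have $a=3$, and $l'$ vanishes at no smooth point.

If the root is double, $\varepsilon$ is a section of a line bundle of degree one. It has one simple zero, at a smooth
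point, so $k\leq2$. By (i), the quotients of $\cQ[2]$ of rank one and two have $\chi\geq4$ and $\chi\geq7$. Hence $\Phi$
kills the subbundle in \eqref{eqdouble}. Then $\cI\cong\cB[3]$ has $\chi=5>4$, a contradiction.

If the root is triple, then $(\cL/y)^{-3}\cong\cO(D)$, the section $f$ vanishes nowhere, and $k=0$. We claim that $\cB$ has
a rank one subsheaf with $\chi\geq1$. If not, the rank one torsion-free quotients of $\cB[2]$ and $\cB[3]$ have
$\chi\geq1$ and $\chi\geq2$ respectively. These two bundles have degrees three and five, so neither embeds in
$\cO[1]^{\oplus2}$. By \eqref{eqtriple}, $\cI$ is then an extension of two such quotients, and $\chi(\cI)\geq3$. This
proves the claim. A non-zero section of the subsheaf is a vector $v\in V$. It must vanish somewhere in $\cQ$, since
otherwise it would generate a saturated copy of $\cO_Y$. So $v$ lies on the scroll $R$ swept out by $Y$, and $F_v$
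vanishes on the curve $C\subset R$ traced out by $y$.

We show that this happens for too few pairs $(F,\{\ell_i\})$. The curve $C$ is an integral cubic in a plane $\Pi$. The
hyperplanes through $\Pi$ cut out the complete pencil of degree two of $(\cL/y)^*$, so a general one contains two lines of
$Y$. These are skew, since $Y$ contains no line. The point $v$ is not in the tangent plane of $R$ at the general point of
$C$. Otherwise it would lie in all hyperplanes through $\Pi$, hence in $\Pi$, and hence on all tangent lines of $C$.

Fix $Y,D,y,v$, and consider the vector space of cubics $G$ such that $G|_R$ is a constant multiple of $F|_R$ and
$G_v|_C=0$. Along $C$ the differential of $G$ annihilates $v$ and the tangent planes of $R$. It is therefore a constant
multiple of the nowhere vanishing differential of $F$. If both constants are zero, then $G$ contains $R$ and is singular
along $C$, hence along $\Pi$. On a general hyperplane through $\Pi$ it vanishes doubly on $\Pi$ and also on two skew
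lines, so $G=0$. The vector space thus has dimension at most two.

Now $(Y,D)$ depends on at most $25+6$ parameters, and $v$ on at most two. The line bundle $\cL/y$ has finitely many
possible classes, and for each of them $h^0(\cL^*\otimes(\cL/y))\leq2$, so $y$ depends on at most one parameter. The total
is at most $31+2+1+2=36$. But the pairs $(F,\{\ell_i\})$ coming from $\cZ$ depend on at least $35+2$ parameters.

\medskip
\textit{Step 3: the remaining multiple roots.} Now $Y$ has a node or cusp $\ell_0$, and we pull everything back to the
normalisation $\PP^1$. The preimage $\fc$ of $\ell_0$ is a divisor of degree two. The bundles $\cL,\cQ,\cK'$, the section
$f$ and the map $\Phi$ are constant along $\fc$, whereas $y$ is not, since it does not descend to a subbundle on $Y$. We
have $\cL^*=\cO[2]\oplus\cO[3]$. The existence of $l':\cO[2a-4]\to\cL^*$ gives $a\in\{2,3\}$, and $a=2$ if $l'$ vanishes
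on $\fc$.

Suppose that the root is triple, say $f=\gamma l^3$. As $f$ is constant on $\fc$ and $y$ is not, $\gamma$ vanishes on
$\fc$. Hence $a=2$, and $\gamma$ has divisor $\fc+q$ for a point $q$. The values of $\ker m=\Hom(\cL,y)$ along $\fc$ span
$\End(\ell_0)$, so $\Phi$ kills $\End(\ell_0)$. For a local section $A$ of $\cT$, the section $\gamma A$ lifts to $\cK'$,
and the lift lies in $\End(\ell_0)$ along $\fc$. It follows that $\Phi$ has at most a simple pole at $q$ on $\cT$, so
$\cI\subset\cO[2]^{\oplus2}$.

The line $\ell_0$ is spanned by $y(\fc)$, so $\{\cL\subset\Pi_C\}=\fc$ by \eqref{eqtau}. The tangent line of a smooth conic
is not constant along $\fc$, so $\tau$ has at most one zero. Thus $\cB$, which has degree one, is an extension of line
bundles of non-negative degree. Then $\Phi$ kills $\cB[3]$ in \eqref{eqtriple}, and $\cI\cong\cB[2]$ has degree five. This
is impossible.

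Suppose that the root is double and $f(\ell_0)=0$. Then $l'$ vanishes on $\fc$, so $a=2$ and $\varepsilon$ has divisor
$\fc$. Hence $\cT(-\fc)\subset\cT_0$ and $\cI\subset\cO[3]^{\oplus2}$, so $\Phi$ kills $\cQ[3]$ in \eqref{eqdouble}. The
image of $\cT_0$ in $\cB[2]$ therefore embeds in $\cO[1]^{\oplus2}$. This image contains $\cB[2](-\fc)$. It is also
non-zero in the fibre at each point of $\fc$, because $\ell_0\in S$, the fibre $\cK|_{\ell_0}$ maps onto
$\HH^0(N_{\ell_0/X})$, and these sections have no common zero. So it has colength at most two and degree at least three, a
contradiction.

Suppose finally that the root is double and $f(\ell_0)\neq0$. A non-zero binary cubic has at most one multiple root, so
$\ell_0$ is a cusp. At the cusp the derivative of $f$ vanishes, that is, $2\dot l\,l'+l\,\dot l'=0$, with $l$ and $\dot l$
independent. This forces $l'=cl$ and $\dot l'=-2c\dot l$ with $c\neq0$. Hence $f(\ell_0)$ is a cube and $\varepsilon$ has a
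simple zero at the cusp. By \eqref{eqkappa}, $\kappa$ and $\dot\kappa$ are independent there. They span the kernel of
$\cK\to T_\GG(1)$ at $\ell_0$, so $\Phi$ kills this kernel. Near the cusp $\cT(-\fc)\subset\cT_0$, and it follows as before
that $\Phi$ has no pole there on $\cT$.

Now $\varepsilon$ has $4-a$ zeros in all. If $a=3$, then $\cI\subset\cO[1]^{\oplus2}$. If $a=2$ there is one further simple
zero, and Section \ref{subseclocal} shows that $\deg\cI\leq4$ and that line subbundles of $\cI$ have degree at most three.
In both cases $\Phi$ kills $\cQ[5-a]$, since $\cQ$ is ample. Then $\cI\cong\cB[a]$ has degree five, a contradiction.
\end{proof}

\section{Proofs of the theorems}\label{secproofs}

\subsection{The proof of Theorem \ref{thmall}}
By Lemma \ref{lemattached} and Propositions \ref{prophyperplane} and \ref{propspan}, a covering correspondence of degree at
most six has degree six, and if it is not standard then the lines span $\PP^4$ and $\dim N=5$. In the latter case,
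consider the pullbacks of $\alpha\wedge\alpha$ to the whole of $T_zZ$. They have the form $\varpi_i\otimes p_i$, where
$\varpi_i$ is a two-form whose kernel is that of the differential of $\ell_i$. Their sum is zero and $\sum p_i=0$ is the
only relation, so the $\varpi_i$ are equal. Hence $Z\dashrightarrow\Sym^6S$ has rank two.

If a variety $W$ dominates $S$ and has a dominant map of degree $d$ to $\PP^{\dim W}$, then its image in
$\PP^{\dim W}\times S$ is a covering correspondence of degree at most $d$. Together with the maps $\varphi_H$, this gives
$6\leq\uirr(S)\leq\sirr(S)\leq\irr(S)\leq6$.

\subsection{The proof of Theorem \ref{thmcorr}}
If the theorem fails, we are in the setting of Section \ref{secdeform}. By Proposition \ref{prophyperplane} and Section
\ref{secquintic}, only case (1) of Proposition \ref{propspan} remains. The planes $\Pi_j=\langle a_j,u_j,g_j\rangle$ meet
pairwise exactly in $c$. So the residual lines $n_j\subset\Pi_j$ are either pairwise skew or, by transitivity, all pass
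through $c$. They are not constant, so Lemma \ref{lemskewtriple} excludes the first possibility. Thus
$n_j=\langle a_j,c\rangle$.

The points $u_j$ are distinct, so by transitivity none of them is $c$. After scaling $c$, the lines $\ell_1$ and $\ell_4$
are therefore $\langle u_1,a_1\pm c\rangle$. In the coordinates $x_0a_1+x_1c+x_2u_1$ on $\Pi_1$, the cubic $F$ is a
multiple of $x_2(x_0^2-x_1^2)$. Hence the linear form $F(a_1,c,\cdot)$ vanishes on $\Pi_1$, and in particular on $\ell_1$.

Since $\alpha_{n_j}=\theta\otimes a_j$, the triple $(n_1,n_2,n_3)$ moves in a curve. A point of this curve determines $c$
and the tangent directions $a_j$, while $\ell_1$ still moves. No hyperplane section of $X$ contains infinitely many lines,
so $F(a_1,c,\cdot)=0$. Similarly $F(a_2,c,\cdot)=0$, and $F_c$ has rank at most three. By Lemma \ref{lemgeneral} the point
$c$ is constant and is not an Eckardt point. Then the $n_j$ are constant, a contradiction.

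\subsection{The proof of Theorem \ref{thmmaps}}
We may take $Z$ smooth and projective. The monodromy group of cubic threefolds has finite index in
$\operatorname{Sp}(10,\mathbb{Z})$ \cite{beauville86}. For very general $X$, the rational Hodge structure $\HH^1(S)$ and
the primitive part of $\bigwedge^2\HH^1(S)$ are therefore irreducible. By Fact \ref{factS}, the image of the latter in
$\HH^2(S)$ contains $\HH^{2,0}(S)$. If $Z$ had a non-zero holomorphic one-form or two-form, then every two-form on $S$
would come from $Z$. The canonical embedding of $S$ would factor through $\varphi$, and $\varphi$ would be birational.

So the graph of $\varphi$ is a covering correspondence, and $\deg\varphi\geq6$. If equality holds, Theorem \ref{thmcorr}
gives a map $x:Z\dashrightarrow X$ such that the general fibre $\varphi^{-1}(z)$ consists of the six lines through $x(z)$.
The map $x$ is birational onto a surface $W\in|\cO_X(k)|$. The six lines through a general point of $W$ are distinct, so the
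universal line is \'etale over $X$ there. A general line $\ell$ avoids any given curve in $X$. It therefore meets $W$ in
$k$ distinct general points, and each of these equals $x(\varphi(\ell))$. Hence $k=1$, so that $W=X\cap H$ and
$x\circ\varphi=\varphi_H$.

Conversely, any hyperplane $H$ contains only finitely many lines of $X$. The preimage of $X\cap H$ in the universal line is
thus a reduced irreducible surface birational to $S$, and $\varphi_H$ has degree six.

\end{document}
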